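\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\bS{{\mathbb S}}
\def\Pow{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cCl{\mathbb{C}{\rm l}}
\def\O{{\rm O}}
\def\U{{\rm U}}
\def\PU{{\rm PU}}
\def\Pin{{\rm Pin}}
\def\Fred{{\rm Fred}}
\def\KR{{\rm KR}}
\def\KU{{\rm KU}}
\def\KO{{\rm KO}}
\def\Th{{\rm Th}}
\def\cl{{\rm cl}}
\def\res{{\rm res}}
\newcommand{\sq}{/\!\!/}

\begin{document}

\title[Rigidity, power operations and Thom classes]{Rigidity implies that power operations preserve twisted Real Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

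\begin{abstract}
Berwick-Evans and Guo proved that power operations in twisted equivariant KR-theory preserve universal Thom classes. We give a proof that does not compute the power of the Thom twist. Clifford multiplication has exactly one projective equivariant structure, so the theorem reduces to a one-line identity of operators in which no group appears.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we simplify the proof of the main theorem of Berwick-Evans and Guo~\cite{BG}. That theorem concerns the universal Thom classes
\[
\Th_{p,q}\in \KR^{\tau_{p,q}}(\R^{p,q}\sq \O_{p,q}),\qquad p,q\in\N,
\]
in compactly supported twisted Real K-theory. Here $\R^{p,q}$ is $\R^p\oplus\R^q$ with the involution $(x,y)\mapsto(x,-y)$, the group $\O_{p,q}$ is $\O_{p+q}$ with the induced involution, and $\tau_{p,q}$ is the Thom twist. Write $\Pow_k$ for the $k^{\rm th}$ total power operation, and write $\res$ for restriction along the block inclusion $\O_{p,q}\wr\Sigma_k\hookrightarrow\O_{kp,kq}$.

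\begin{thm}[{\cite[Theorem~1.1]{BG}}]\label{thm:main}
For all $p,q,k\in\N$ we have $\Pow_k\tau_{p,q}=\res(\tau_{kp,kq})$, and
\[
\Pow_k(\Th_{p,q})=\res(\Th_{kp,kq})\ \in\ \KR^{\Pow_k\tau_{p,q}}\big((\R^{p,q})^{\times k}\sq(\O_{p,q}\wr\Sigma_k)\big).
\]
The equality already holds for the cocycles that define these classes.
\end{thm}

\begin{cor}[{\cite[Corollary~1.3]{BG}}]\label{cor:main}
The universal Thom classes in twisted $\KU$-theory and in twisted $\KO$-theory satisfy $\Pow_k(\Th_n)=\res(\Th_{kn})$ for all $n,k\in\N$.
\end{cor}

A twisted cocycle has two parts: a family of operators, and a projective representation for which the family is equivariant. For the Thom cocycle the first part determines the second (Proposition~\ref{prop:rigid}). It is therefore enough to compare the families of operators in Theorem~\ref{thm:main}. Each of them is Clifford multiplication by $(x_1,\dots,x_k)\in(\R^{p,q})^{\oplus k}$.

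\begin{rmk}
The argument in~\cite[\S6.4]{BG} makes two comparisons. It first matches the twists, using that the $k^{\rm th}$ tensor power of the spinor representation is isomorphic, as a projective representation of the wreath product, to the spinor representation of $\R^{kp,kq}$. It then matches the operators. We keep the second comparison and show that it implies the first. The first is the delicate one, since it fails for the bare action by permutation of tensor factors (Remark~\ref{rmk:swap}). Removing it costs no additional lemma, because Proposition~\ref{prop:rigid} is also what makes the Thom twist well defined.
\end{rmk}

\begin{rmk}
The ingredients are classical. The uniqueness in Proposition~\ref{prop:rigid} is the calculation of the kernel of the twisted adjoint representation by Atiyah, Bott and Shapiro~\cite[Proposition~3.2]{ABS}, which we reprove. Graded algebras as twists go back to Donovan and Karoubi~\cite{DK}, the Clifford linear Thom cocycle appears in~\cite[Remark~3.2.22]{ST} and~\cite[\S3.6]{FHT}, and the tensor power construction is Atiyah's~\cite{Atiyah}. Our contribution is only to use this uniqueness in place of the comparison of twists.
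\end{rmk}

\begin{rmk}
Joachim~\cite{Joachim} and Aretz~\cite{Aretz} construct coherently multiplicative Atiyah--Bott--Shapiro orientations at the level of spectra. Aretz uses the same kernel calculation to identify the structure groups of Clifford bimodule bundles. We do not address these spectrum-level statements. Nor do we repeat the deduction, in~\cite[\S6.4--6.5]{BG}, of the compatibility with pushforwards from Theorem~\ref{thm:main}.
\end{rmk}

\subsection{Overview and conventions}
We construct the Thom cocycle in~\S\ref{sec:Thom} and prove the theorem in~\S\ref{sec:power}. Appendix~\ref{app} spells out the definition of $\Pow_k$ on twists. This is needed to state the theorem, but the proof makes no use of the resulting formula. From~\cite{BG} we take only definitions.

Gradings are by $\Z/2$, the parity of a homogeneous element $a$ is $|a|$, and tensor products follow the Koszul sign rule. A map is \emph{Real} if it commutes with the given involutions. Both sides of Theorem~\ref{thm:main} are defined by finite rank cocycles, so all Hilbert spaces below are finite dimensional.

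\section{Universal twisted Real Thom classes}\label{sec:Thom}

\subsection{Twisted cocycles}
Let $V$ be a Euclidean space with an isometric involution $x\mapsto\overline{x}$. The group $\O(V)$ has the involution determined by $\overline{g}\,\overline{x}=\overline{gx}$. Let $\cCl(V)$ be the complex Clifford algebra, generated by odd elements $x\in V$ with $x^2=\|x\|^2$. Its Real structure is the antilinear algebra involution extending the involution of~$V$.

A \emph{module} is a graded Hilbert space $\cH$ with a graded right $\cCl(V)$-action and an even antiunitary involution satisfying $\overline{ha}=\overline{h}\,\overline{a}$. Setting
\begin{equation}\label{eq:R}
R_a(h)=(-1)^{|a||h|}ha,\qquad a\in\cCl(V),\ h\in\cH,
\end{equation}
we also require $R_x$ to be skew-adjoint for $x\in V$. Operators on $\cH$ have the involution determined by $\overline{T}\,\overline{h}=\overline{Th}$. An operator $T$ is \emph{Clifford linear} if $T(ha)=T(h)a$ for all $h$ and $a$.

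Let $\Fred_V(\cH)$ be the space of odd self-adjoint Clifford linear operators. Let $\PU^\pm_V(\cH)$ be the group of homogeneous Clifford linear unitaries modulo $\U(1)$. A homogeneous unitary $u$ acts on homogeneous operators by graded conjugation,
\begin{equation}\label{eq:conj}
u\cdot T=(-1)^{|u||T|}\,uTu^{-1},
\end{equation}
and this defines a Real action of $\PU^\pm_V(\cH)$ on $\Fred_V(\cH)$.

\begin{defn}\label{defn:cocycle}
Let $X$ be a Real space with a Real action of a compact Lie group~$G$. A \emph{cocycle} on $X\sq G$ is a pair $(\theta,F)$ consisting of a continuous Real homomorphism $\theta\colon G\to\PU^\pm_V(\cH)$, called the \emph{twist}, and a continuous Real map $F\colon X\to\Fred_V(\cH)$. We require that $F$ be invertible outside a compact set and that
\begin{equation}\label{eq:equivariance}
\theta(g)\cdot F(x)=F(gx),\qquad g\in G,\ x\in X.
\end{equation}
\end{defn}

A cocycle gives a Real map of stacks $X\sq G\to\Fred_V(\cH)\sq\PU^\pm_V(\cH)$. Its homotopy class, with $\theta$ fixed, is an element of $\KR^\theta(X\sq G)$ as defined in~\cite[\S4.2]{BG}.

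\begin{rmk}
Our conventions are those used for the Thom cocycle in~\cite[\S5.1]{BG}. In particular, no norm bound is imposed on finite rank operators. The sign in~\eqref{eq:conj} is not displayed in~\cite[\S4.1]{BG}, but it is used in~\cite[\S5.1]{BG}, and without it Clifford multiplication would not be equivariant for reflections.
\end{rmk}

\subsection{Clifford multiplication determines the Thom twist}
Choose an orthonormal basis $e_1,\dots,e_n$ of eigenvectors for the involution of~$V$. Let $\bS_V$ be $\cCl(V)$ as a right module over itself, with the monomials $e_I=e_{i_1}\cdots e_{i_r}$, $i_1<\dots<i_r$, as an orthonormal basis. Write $\cl_x$ for left multiplication by $x\in V$. The operators $\cl_{e_j}$ and $R_{e_j}$ permute the monomials up to sign, and they square to $1$ and $-1$ respectively. Hence $\bS_V$ is a module in the above sense, and $\cl\colon V\to\Fred_V(\bS_V)$ is a Real map with $\cl_x^2=\|x\|^2$.

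\begin{prop}[Rigidity]\label{prop:rigid}
For each $g\in\O(V)$ there is exactly one element $\tau_V(g)\in\PU^\pm_V(\bS_V)$ such that
\[
\tau_V(g)\cdot\cl_x=\cl_{gx}\qquad\text{for all }x\in V.
\]
The map $\tau_V$ is a continuous Real homomorphism.
\end{prop}

\begin{proof}
For a unit vector $v$, the operator $\cl_v$ is an odd Clifford linear unitary. It implements the reflection in $v^\perp$, because $-vxv=x-2\langle x,v\rangle v$. Reflections generate $\O(V)$, which proves existence.

For uniqueness, it suffices to show that a homogeneous Clifford linear unitary $u$ fixing every $\cl_x$ is a scalar. By Clifford linearity $u$ is left multiplication by $a=u(1)$, and $u\cdot\cl_{e_j}=\cl_{e_j}$ says that $a=(-1)^{|a|}e_jae_j$. Now $(-1)^{|I|}e_je_Ie_j$ equals $-e_I$ if $j\in I$ and equals $e_I$ otherwise. So no monomial of $a$ contains $e_j$. This holds for every $j$, and thus $a$ is a scalar.

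Uniqueness gives $\tau_V(gh)=\tau_V(g)\tau_V(h)$ and $\tau_V(\overline{g})=\overline{\tau_V(g)}$. Finally, $\tau_V$ is a map between compact Hausdorff spaces with closed graph, so it is continuous.
\end{proof}

\begin{defn}
The \emph{Thom cocycle} on $V\sq\O(V)$ is $\widehat{\Th}_V=(\tau_V,\cl)$. For $V=\R^{p,q}$ its twist is $\tau_{p,q}$ and its class is $\Th_{p,q}$.
\end{defn}

By the existence argument, $\tau_V(g)$ is left multiplication by a product of unit vectors lifting $g$ to $\Pin^c$. So $\widehat{\Th}_V$ is the cocycle of~\cite[\S5.1]{BG}.

\section{Twisted equivariant Real power operations}\label{sec:power}

\subsection{Tensor powers of cocycles}
Put $W=V^{\oplus k}$. We make the usual identification
\begin{equation}\label{eq:tensor}
\cCl(V)^{\otimes k}=\cCl(W),\qquad \sum_{i=1}^k 1\otimes\cdots\otimes x_i\otimes\cdots\otimes1=(x_1,\dots,x_k),
\end{equation}
see~\cite[Proposition~1.6]{ABS}. It matches tensor products of monomials with monomials, so it is even, unitary and Real. If $\cH$ is a $\cCl(V)$-module, then $\cH^{\otimes k}$ is a $\cCl(W)$-module. In particular $\bS_V^{\otimes k}=\bS_W$.

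For a homogeneous operator $T$ on $\cH$, let $T^{(i)}=1\otimes\cdots\otimes T\otimes\cdots\otimes1$ be the operator on $\cH^{\otimes k}$ with $T$ in the $i^{\rm th}$ slot. Operators in different slots graded commute. The tensor product of Fredholm operators is the Real map
\begin{equation}\label{eq:sum}
\Fred_V(\cH)^{\times k}\to\Fred_W(\cH^{\otimes k}),\qquad (T_1,\dots,T_k)\mapsto \sum_i T_i^{(i)}.
\end{equation}
To define power operations one needs a continuous Real homomorphism
\begin{equation}\label{eq:P}
P\colon\PU^\pm_V(\cH)\wr\Sigma_k\to\PU^\pm_W(\cH^{\otimes k})
\end{equation}
for which~\eqref{eq:sum} is equivariant~\cite[\S6.1]{BG}. We construct it in Lemma~\ref{lem:P}.

\begin{defn}[{\cite[\S6.2]{BG}}]\label{defn:power}
The \emph{$k^{\rm th}$ total power} of a cocycle $(\theta,F)$ on $X\sq G$ is the cocycle $(\Pow_k\theta,\Pow_kF)$ on $X^{\times k}\sq(G\wr\Sigma_k)$ given by
\[
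\Pow_k\theta=P\circ(\theta\wr\Sigma_k),\qquad \Pow_kF(x_1,\dots,x_k)=\sum_iF(x_i)^{(i)}.
\]
\end{defn}

Condition~\eqref{eq:equivariance} holds because~\eqref{eq:sum} is equivariant. The support condition holds because $(\Pow_kF)^2=\sum_i(F(x_i)^2)^{(i)}$ is positive definite as soon as one $F(x_i)$ is invertible. The same formulas apply to homotopies, so $\Pow_k$ passes to classes.

\subsection{The power of the Thom cocycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V=\R^{p,q}$, so that $W=\R^{kp,kq}$ after reordering coordinates. For $x=(x_1,\dots,x_k)\in W$, the identification~\eqref{eq:tensor} gives
\[
(\Pow_k\cl)(x)=\sum_i\cl_{x_i}^{(i)}=\cl_x .
\]
Condition~\eqref{eq:equivariance} for the cocycle $\Pow_k\widehat{\Th}_V$ therefore reads
\[
(\Pow_k\tau_V)(g)\cdot\cl_x=\cl_{gx},\qquad g\in\O(V)\wr\Sigma_k\subset\O(W),\ x\in W.
\]
By Proposition~\ref{prop:rigid}, $(\Pow_k\tau_V)(g)=\tau_W(g)$. Thus $\Pow_k\widehat{\Th}_V$ and $\res(\widehat{\Th}_W)$ are the same cocycle, and so they have the same twist and the same class.
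\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\KU$, forget the involutions in this equality of cocycles. For $\KO$, take $q=0$, since $\KO$ is $\KR$ for the trivial involution.
\end{proof}

\begin{rmk}
The proof used nothing about $P$ except that~\eqref{eq:sum} is equivariant. Every choice of~\eqref{eq:P} with this property therefore satisfies Theorem~\ref{thm:main}.
\end{rmk}

\appendix

\section{Clifford linear permutations}\label{app}

Let $\pi_\sigma$ be the Koszul-signed permutation of the factors of $\cH^{\otimes k}$ by $\sigma\in\Sigma_k$. It is an even unitary with $\pi_\sigma T^{(i)}\pi_\sigma^{-1}=T^{(\sigma(i))}$. It is not Clifford linear in general, since it also permutes the factors of $\cCl(V)^{\otimes k}$. As indicated in~\cite[Remark~1.9]{BG}, the discrepancy is the Thom twist of the $\Sigma_k$-action on~$W$. The formula is not written out there, so we supply it.

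The device is a familiar one. Tensor powers of Clifford modules are treated as modules over $\Sigma_k\ltimes\cCl(W)$ in~\cite{Karoubi}, and the untwisting of this crossed product is standard in the projective representation theory of $\Sigma_k$~\cite[Chapter~13]{Kleshchev}.

For $\sigma\in\Sigma_k\subset\O(W)$, choose a product of unit vectors $s_\sigma\in\cCl(W)$ such that $\tau_W(\sigma)$ is left multiplication by $s_\sigma$. By Proposition~\ref{prop:rigid} it is unique up to a scalar. For $\gamma=([u_1],\dots,[u_k];\sigma)\in\PU^\pm_V(\cH)\wr\Sigma_k$, set
\[
U_\gamma=u_1^{(1)}\cdots u_k^{(k)}\,\pi_\sigma,\qquad P(\gamma)=[R_{s_\sigma}U_\gamma],
\]
with $R$ as in~\eqref{eq:R}. For $\sigma=1$ this is the tensor product of the $u_i$, and for $V=0$ it is the usual action of the wreath product on $\cH^{\otimes k}$.

\begin{lem}\label{lem:P}
This formula defines a continuous Real homomorphism~\eqref{eq:P} for which~\eqref{eq:sum} is equivariant.
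\end{lem}

\begin{proof}
Write $s=s_\sigma$. From~\eqref{eq:R} we have $R_aR_b=(-1)^{|a||b|}R_{ba}$, and $R_x=\sum_iR_{x_i}^{(i)}$ for $x\in W$. A homogeneous operator is Clifford linear exactly when it graded commutes with every $R_x$. Up to sign, $R_s$ is a product of operators $R_w$ with $w$ a unit vector. So it is unitary, and it graded commutes with all Clifford linear operators.

Since operators in different slots graded commute, $\gamma\mapsto U_\gamma$ is multiplicative up to scalars, and for odd operators $T_i$ on $\cH$ we have
\begin{equation}\label{eq:U}
U_\gamma\cdot\sum_iT_i^{(i)}=\sum_i\big(u_i\cdot T_{\sigma^{-1}(i)}\big)^{(i)}.
\end{equation}

\emph{Linearity.} Taking $T_i=R_{x_i}$ in~\eqref{eq:U} gives $U_\gamma\cdot R_x=R_{\sigma x}$. The relation $(\sigma x)s=(-1)^{|s|}sx$ gives $R_s\cdot R_{\sigma x}=R_x$. So $R_sU_\gamma$ fixes every $R_x$ and is Clifford linear.

\emph{Equivariance.} Take $T_i\in\Fred_V(\cH)$ in~\eqref{eq:U}. The right side is Clifford linear, so it is fixed by $R_s$.

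\emph{Multiplicativity.} Let $\gamma'$ lie over $\sigma'$ and put $s'=s_{\sigma'}$. The operator $R_s$ commutes up to sign with the Clifford linear operator $R_{s'}U_{\gamma'}$. Hence
\[
P(\gamma')P(\gamma)=[R_sR_{s'}U_{\gamma'}U_\gamma]=[R_{s's}U_{\gamma'\gamma}]=P(\gamma'\gamma).
\]

Finally, $P$ is continuous because $\Sigma_k$ is discrete. It is Real because $\overline{\pi_\sigma}=\pi_\sigma$ and $\overline{\tau_W(\sigma)}=\tau_W(\overline{\sigma})=\tau_W(\sigma)$.
\end{proof}

\begin{rmk}\label{rmk:swap}
The factor $R_{s_\sigma}$ cannot be dropped. Take $V=\R$, $\cH=\bS_V$, $k=2$, and let $\sigma$ be the transposition. Then $\pi_\sigma$ is even, whereas $\tau_W(\sigma)$ is left multiplication by the odd element $(e_1-e_2)/\sqrt2$.
\end{rmk}

\end{document}
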